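\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\sE{{\cal E}} \def\sF{{\cal F}} \def\sN{{\cal N}}
\def\bE{{\mathbb E}} \def\bP{{\mathbb P}} \def\bR{{\mathbb R}}
\def\eps{\varepsilon} \def\lam{\lambda} \def\one{{\bf 1}}
\def\HK{\mathrm{HK}} \def\UHK{\mathrm{UHK}} \def\UHKD{\mathrm{UHKD}}
\def\NL{\mathrm{NL}} \def\NDL{\mathrm{NDL}} \def\PI{\mathrm{PI}}
\def\FK{\mathrm{FK}} \def\CSJ{\mathrm{CSJ}} \def\Gcap{\mathrm{Gcap}}
\def\VD{\mathrm{VD}} \def\RVD{\mathrm{RVD}} \def\E{\mathrm{E}} \def\J{\mathrm{J}}

\begin{document}

\title{\bf A short proof of the stability of heat kernel estimates for general symmetric pure jump Dirichlet forms}
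\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Kumagai and Wang characterized two-sided heat kernel estimates for symmetric pure jump Dirichlet forms on doubling spaces, allowing the jumping kernel and the exit times to scale differently. We give a short proof of their theorem, and of its companion for upper bounds, starting from the general theory of Dirichlet forms. The off-diagonal upper bound comes from counting jumps, the on-diagonal bound from one absorption argument, and the near-diagonal lower bound from a logarithmic estimate at a single time. Truncated processes, Meyer's construction, mean value inequalities and H\"older regularity are not used.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and main results}

\subsection{Motivating example}

Take a symmetric pure jump process on $\bR^d$ whose jumping kernel is comparable to $|x-y|^{-d-\alpha}$ for $|x-y|\le1$ and to $|x-y|^{-d-\beta}$ for $|x-y|>1$, where $0<\alpha<2<\beta$. For $t\ge1$ its heat kernel is, up to constants in front and in the exponent,
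$$
t^{-d/2}\wedge\Big(\frac{t}{|x-y|^{d+\beta}}+t^{-d/2}e^{-|x-y|^2/t}\Big).
$$
Chen, Kumagai and Wang \cite{CKW} found stable characterizations of estimates of this kind on metric measure spaces. Their proof builds on the long papers \cite{CKW1,CKW2,CKW4}.

The two summands describe two ways of going from $x$ to $y$: one long jump, or many short steps. The only other way is to make several jumps of intermediate size. A direct count shows that this is no more likely than one long jump. That observation replaces the part of \cite{CKW} which its authors single out as the hardest. The other parts also have short proofs, and we give all of them.

\subsection{Setting}

The hypotheses are those of \cite{CKW}. Let $(M,d)$ be a locally compact separable metric space with relatively compact balls, and let $\mu$ be a Radon measure with full support and infinite mass. Write $V(x,r)=\mu(B(x,r))$. We assume volume doubling $\VD$ and reverse volume doubling $\RVD$ throughout: for some $d_1,d_2>0$,
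$$
c(R/r)^{d_1}\le V(x,R)/V(x,r)\le C(R/r)^{d_2},\qquad x\in M,\ 0<r\le R .
$$
The \emph{chain condition}, assumed only where stated, asks for $A\ge1$ such that, for every $n$, any $x,y\in M$ are joined by points $x=z_0,\dots,z_n=y$ with $d(z_{i-1},z_i)\le Ad(x,y)/n$.

Put $\Delta f(x,y)=f(x)-f(y)$. Let
$$
\sE(f,g)=\iint \Delta f\,\Delta g\,dJ,\qquad f,g\in\sF,
$$
be a regular Dirichlet form on $L^2(M;\mu)$, where $J$ is a symmetric Radon measure off the diagonal. We abbreviate
$$
\sE(f)=\sE(f,f),\qquad \sE_A(f)=\iint_{A\times A}(\Delta f)^2dJ,\qquad \sE^\lam(f,g)=\sE(f,g)+\lam\langle f,g\rangle .
$$
Let $\sF_b=\sF\cap L^\infty$ and $\sF_b'=\sF_b+\bR$; the formula for $\sE$ extends to $\sF_b'$. For open $D$, let $\sF_D$ be the $\sE^1$-closure of $\sF\cap C_c(D)$.

The associated Hunt process $X$ starts from any point of $M_0=M\setminus\sN$, where $\sN$ is properly exceptional. As usual, $\sN$ may be enlarged in the course of a proof. Let $\tau_D=\inf\{t\ge0:X_t\notin D\}$, and let $P^D_t$ and $G^D_\lam$ be the semigroup and resolvent of $X$ killed at $\tau_D$. A \emph{heat kernel} $p^D(t,x,y)$ is a non-negative symmetric transition density of $P_t^D$ that satisfies the Chapman--Kolmogorov equation at all points of $M_0$. We drop $D$ when $D=M$.

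Let $\phi_j,\phi_c$ be increasing bijections of $[0,\infty)$ that fix $1$ and satisfy
\begin{equation}\label{e:scale}
c(R/r)^{\beta_1}\le \psi(R)/\psi(r)\le C(R/r)^{\beta_2},\qquad 0<r\le R,
\end{equation}
for $\psi=\phi_j,\phi_c$ and some $0<\beta_1\le\beta_2$. For $\phi_c$ we require the lower bound also with some exponent greater than $1$. Fix an increasing bijection $\bar\phi_c$ of $[0,\infty)$ with
\begin{equation}\label{e:bar}
c_1^{-1}\phi_c(r)/r\le\bar\phi_c(r)\le c_1\phi_c(r)/r .
\end{equation}
It too satisfies two-sided power bounds with positive exponents. Let $\beta_*$, respectively $\beta^*$, be the supremum of the exponents for which the lower bound in \eqref{e:scale} holds for $\phi_j$ on $(0,1]$, respectively on $[1,\infty)$. Let $I$ be the union of $(0,1]$, if $\beta_*>1$, and $(1,\infty)$, if $\beta^*>1$. We assume that $\phi_c\le C\phi_j$ on $I$, and set
$$
\phi=\phi_c\ \hbox{ on } I,\qquad \phi=\phi_j\ \hbox{ off } I .
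$$
Then $\phi$ satisfies \eqref{e:scale}, and $\phi\le C\phi_j$.

\subsection{Main results}

A \emph{$\kappa$-cut-off function} for $U\subset U'$ is a function $\eta\in\sF$ with $0\le\eta\le\kappa$, $\eta\ge1$ on $U$ and $\eta=0$ off $U'$. If $\kappa=1$ we omit it. When a centre $x_0$ is understood, $B_r$ stands for $B(x_0,r)$.

\begin{definition}
The constants in the following conditions are uniform in all the variables.
\begin{itemize}
\item $\J_{\phi_j}$: $J(dx,dy)=J(x,y)\mu(dx)\mu(dy)$, with $J(x,y)$ symmetric and comparable to $[V(x,d(x,y))\phi_j(d(x,y))]^{-1}$ for $x\ne y$. For $\J_{\phi_j,\le}$ only the upper bound is required.
\item $\E_\phi$: $c\phi(r)\le\bE^x\tau_{B(x,r)}\le C\phi(r)$ for $x\in M_0$. The two halves are $\E_{\phi,\ge}$ and $\E_{\phi,\le}$.
\item $\PI(\phi)$: for some $\kappa\ge1$ and all $f\in\sF_b$, $\int_{B_r}(f-\bar f_{B_r})^2d\mu\le C\phi(r)\sE_{B_{\kappa r}}(f)$, where $\bar f_{B_r}$ is the mean of $f$ on $B_r$.
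\item $\FK(\phi)$: for some $\nu>0$, $\|f\|_2^2\le C\phi(r)(\mu(D)/\mu(B_r))^\nu\sE(f)$ for open $D\subset B_r$ and $f\in\sF_D$.
\item $\Gcap(\phi)$: for some $\kappa\ge1$, given $x_0$, $0<r<R$ and $u\in\sF_b'$, some $\kappa$-cut-off function $\eta$ for $B_R\subset B_{R+r}$ satisfies $\sE(u^2\eta,\eta)\le C\phi(r)^{-1}\int_{B_{R+r}}u^2d\mu$.
\item $\CSJ(\phi)$: for some $C_0\in(0,1]$, given $0<r\le R$, almost every $x_0$ and $f\in\sF$, some cut-off function $\eta$ for $B_R\subset B_{R+r}$ satisfies
\begin{equation}\label{e:csj}
\iint_{B'\times M}f(x)^2(\Delta\eta)^2dJ\le C_1\iint_{U\times U^*}(\Delta f)^2dJ+\frac{C_2}{\phi(r)}\int_{B'}f^2d\mu ,
\end{equation}
where $B'=B_{R+(1+C_0)r}$, $U=B_{R+r}\setminus B_R$ and $U^*=B'\setminus B_{R-C_0r}$.
\end{itemize}
\end{definition}

Put $m(R,t)=R/\bar\phi_c^{-1}(t/R)$, with $m(0,t)=0$. With $R=d(x,y)$, define
$$
\Lambda(t,x,y)=\frac{t}{V(x,R)\phi_j(R)},\qquad
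p^{(j)}=\frac1{V(x,\phi_j^{-1}(t))}\wedge\Lambda,\qquad
p^{(c)}=\frac{e^{-m(R,t)}}{V(x,\phi_c^{-1}(t))},
$$
and, for $a>0$,
$$
H_a(t,x,y)=\begin{cases}p^{(j)}(t,x,y),&t\notin I,\\
V(x,\phi_c^{-1}(t))^{-1}\wedge\big(p^{(c)}(at,x,y)+p^{(j)}(t,x,y)\big),&t\in I.\end{cases}
$$

\begin{definition}
Each condition below includes the existence of the kernel, and concerns all $t>0$ and $x,y\in M_0$.
\begin{itemize}
\item $\UHK(\phi_j,\phi_c)$: $p\le CH_a$ for some $a>0$.
\item $\HK(\phi_j,\phi_c)$: $cH_{a'}\le p\le CH_a$ for some $a,a'>0$.
\item $\UHKD(\phi)$: $p(t,x,x)\le C/V(x,\phi^{-1}(t))$.
\item $\NL(\phi)$: for some $c_2>0$, $p(t,x,y)\ge c/V(x,\phi^{-1}(t))$ if $d(x,y)\le c_2\phi^{-1}(t)$.
\item $\HK_-(\phi_j,\phi_c)$: $\UHK(\phi_j,\phi_c)$ and $\NL(\phi)$ hold, and $p\ge c\Lambda$ if $d(x,y)\ge c_2\phi^{-1}(t)$.
\item $\NDL(\phi)$: for some $\eps\in(0,1)$, $p^{B(x_0,R)}(t,x,y)\ge c/V(x_0,\phi^{-1}(t))$ whenever $t\le\phi(\eps R)$ and $x,y\in B(x_0,\eps\phi^{-1}(t))$.
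\end{itemize}
\end{definition}

The first statement is the main theorem of \cite{CKW}, and the second is its companion there.

\begin{theorem}\label{T:main}
In the above setting the following are equivalent.\smallskip\\
$(1)$ $\HK_-(\phi_j,\phi_c)$.\\
$(2)$ $\UHK(\phi_j,\phi_c)$, $\NL(\phi)$ and $\J_{\phi_j}$.\\
$(3)$ $\UHKD(\phi)$, $\NDL(\phi)$ and $\J_{\phi_j}$.\\
$(4)$ $\PI(\phi)$, $\J_{\phi_j}$ and $\E_\phi$.\\
$(5)$ $\PI(\phi)$, $\J_{\phi_j}$ and $\Gcap(\phi)$.\\
$(6)$ $\PI(\phi)$, $\J_{\phi_j}$ and $\CSJ(\phi)$.\smallskip\\
Under the chain condition they are also equivalent to\smallskip\\
$(7)$ $\HK(\phi_j,\phi_c)$.
\end{theorem}

\begin{theorem}\label{T:upper}
In the same setting the following are equivalent.\smallskip\\
$(1)$ $\UHK(\phi_j,\phi_c)$, and $X$ is conservative.\\
$(2)$ $\UHKD(\phi)$, $\J_{\phi_j,\le}$ and $\E_\phi$.\\
$(3)$ $\FK(\phi)$, $\J_{\phi_j,\le}$ and $\E_\phi$.\\
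$(4)$ $\FK(\phi)$, $\J_{\phi_j,\le}$ and $\Gcap(\phi)$.\\
$(5)$ $\FK(\phi)$, $\J_{\phi_j,\le}$ and $\CSJ(\phi)$.
\end{theorem}

\subsection{Remarks and discussions}

\begin{remark}[Earlier work]
The case $\phi=\phi_j$ goes back to \cite{CKW1}, and to \cite{GHH} for Ahlfors regular spaces. The case $\phi=\phi_c$ was obtained independently in \cite{BKKL2}, following \cite{BKKL1}. Analytic proofs of the on-diagonal and near-diagonal bounds, under weaker assumptions on $J$, are in \cite{GHH2,GHH3,Liu}. They pass through mean value inequalities or weak Harnack inequalities and H\"older regularity.

Recently Murugan \cite{Mu2}, building on Eriksson-Bique \cite{EB}, showed that for $\phi=\phi_j$ a plain capacity bound can replace $\CSJ(\phi)$. That result simplifies the hypothesis, and then invokes the earlier characterizations to obtain the heat kernel estimates. Here we keep the hypotheses and simplify the proof. We do not treat the characterization of parabolic Harnack inequalities, which is a separate theorem of \cite{CKW}.
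\end{remark}

\begin{remark}[What is simpler]
Four steps differ from the existing proofs.
\begin{itemize}
\item[(i)] The off-diagonal bound in \cite{CKW} uses truncated forms, Meyer's construction, a preliminary stretched exponential estimate, a self-improvement lemma, and four ranges of distance around an implicitly defined radius. We use one count of jumps (Lemma \ref{L:path}) and one choice of step size (Proposition \ref{P:uhk}).
\item[(ii)] The on-diagonal bound follows from the same lemma by absorbing a weighted supremum (Proposition \ref{P:uhkd}).
\item[(iii)] The near-diagonal lower bound needs no regularity theory. It is enough that, at one intermediate time, the kernel is bounded below on most of a ball (Proposition \ref{P:ndl}).
\item[(iv)] The lower bound on exit times comes from one level set iteration, applied to the mean exit time itself (Proposition \ref{P:exit}). The equation of that function provides the smallness needed to start.
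\end{itemize}
All the energy estimates involving products rest on the single identity \eqref{e:id}.
\end{remark}

\begin{remark}[Sources of the ideas]
The three alternatives in Lemma \ref{L:path} are those of the Fuk--Nagaev inequality \cite{FN}. Counting successive exit times goes back to \cite{BB}, and the long jump estimate is a local form of \cite[Lemma 3.1]{BGK}. Passing from Dirichlet to global on-diagonal bounds through exit probabilities is an idea of \cite{Ki,GH}. We use Nash's argument \cite{Na}, De Giorgi's iteration \cite{DG}, Widman's hole filling \cite{Wi}, and the logarithmic test function of \cite{Na,Mo}, whose non-local version appears in \cite{BBCK}. Resolvent cut-off functions come from \cite{AB,GHH}, and gluing cut-off functions over a cover from \cite{Mu1}. Section \ref{S:fk} and Propositions \ref{P:jump}, \ref{P:lower} and \ref{P:chain} are standard arguments, included for completeness.
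\end{remark}

We quote only the following general facts. They are in \cite[Chapters 1, 2, 4 and 5]{FOT}; for (F4) see also \cite[Appendix A]{CK}.
\begin{itemize}
\item[(F1)] $\sF_b'$ is an algebra, stable under composition with Lipschitz functions, and $\sF_D\cap L^\infty$ is an ideal in it. The space $\sF_D$ consists of the elements of $\sF$ whose quasi-continuous versions vanish q.e.\ off $D$.
\item[(F2)] The killed process has Dirichlet form $(\sE,\sF_D)$. For bounded Borel $f\in L^2$, the functions $P_t^Df$ and $G_\lam^Df$ are quasi-continuous on $D$. An a.e.\ bound for a quasi-continuous function on an open set holds q.e.\ there. Every set of zero capacity lies in a properly exceptional set.
\item[(F3)] As $\sE$ has no killing part, for bounded open $D$ the time $\tau_D$, if finite, is a.s.\ smaller than the lifetime.
\item[(F4)] If $J$ has a density, then for $x\in M_0$, a stopping time $S$, and Borel $F\ge0$ vanishing on the diagonal,
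$$
\bE^x\sum_{v\le S}F(v,X_{v-},X_v)=2\,\bE^x\int_0^S\!\!\int F(v,X_v,w)J(X_v,w)\,\mu(dw)\,dv .
$$
\end{itemize}

Section \ref{S:2} derives the analytic conditions from heat kernel and exit time estimates. Section \ref{S:3} proves the upper bounds, and Section \ref{S:4} the lower bounds. The constants $c,C>0$ may change from line to line, and $f\simeq g$ means $cg\le f\le Cg$.

\section{Implications of heat kernel estimates}\label{S:2}

\subsection{Elementary estimates}

Integrating $(ab-a'b')^2=(a-a')(ab^2-a'b'^2)+aa'(b-b')^2$ gives
\begin{equation}\label{e:id}
\sE(fg)=\sE(f,fg^2)+\iint f(x)f(y)(\Delta g)^2dJ,\qquad f,g\in\sF_b'.
\end{equation}
Summing over dyadic annuli gives, for $\psi=\phi$ or $\phi_j$,
\begin{equation}\label{e:tail}
\int_{B(x,\rho)^c}\frac{\mu(dy)}{V(x,d(x,y))\psi(d(x,y))}\le\frac{C}{\psi(\rho)} .
\end{equation}
Thus $\J_{\phi_j,\le}$ implies $\int_{B(x,\rho)^c}J(x,y)\mu(dy)\le C/\phi_j(\rho)\le C/\phi(\rho)$.

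Whenever we estimate $p(t,x,y)$, we write
$$
R=d(x,y),\qquad r=\phi^{-1}(t),\qquad \ell=\phi_j^{-1}(t),\qquad Q=R/\ell .
$$

\begin{lemma}\label{L:scales}
Fix $A\ge1$ and $a>0$.
\begin{itemize}
\item[\rm(i)] $\ell\le Cr$. If $t\notin I$, then $r=\ell$. If $t\in I$, then $r=\phi_c^{-1}(t)$, and $\phi(s)=\phi_c(s)$ whenever $\ell\le s\le r$.
\item[\rm(ii)] There is $K$ with $m(R,Kt)\le m(R,t)/A$ for all $R,t$. If $t\in I$, then $m(R,at)\le C$ for $R\le Ar$, and $m(R,at)\ge cR/r$ for $R\ge r/A$.
\item[\rm(iii)] $H_a\simeq V(x,r)^{-1}$ for $R\le Ar$, and $H_a\simeq\Lambda+\one_I(t)V(x,r)^{-1}e^{-m(R,at)}$ for $R\ge r/A$.
\item[\rm(iv)] $(R/r)^{d_2}V(x,r)^{-1}\le CQ^N\Lambda$ for $R\ge r/A$, where $N=2d_2+\beta_2$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), use $\phi\le C\phi_j$, and note that $r,\ell\le1$ if $t\le1$, while $r,\ell>1$ if $t>1$. Part (ii) follows from the power bounds for $\bar\phi_c$, since $t/r\simeq\bar\phi_c(r)$ for $t\in I$. Part (iii) follows from (i) and (ii), because $\Lambda\le C/V(x,r)\le C/V(x,\ell)$ for $R\ge r/A$. For (iv), combine $V(x,R)\le C(R/r)^{d_2}V(x,r)$, $R/r\le CQ$ and $\phi_j(R)/t\le CQ^{\beta_2}$.
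\end{proof}

\subsection{$\PI(\phi)$ or $\UHKD(\phi)$ $\Longrightarrow\FK(\phi)\Longrightarrow\E_{\phi,\le}$}\label{S:fk}

\begin{lemma}\label{L:fk}
Each of $\PI(\phi)$ and $\UHKD(\phi)$ implies $\FK(\phi)$.
\end{lemma}

\begin{proof}
Let $D\subset B_r$ be open and non-empty. Put $a=\mu(D)/\mu(B_r)$ and $s=Kra^{1/d_2}$, with $K$ a large constant. By $\VD$ and $\RVD$, $V(z,s)\ge cK^{d_1}\mu(D)$ for $z\in D$. Also $\phi(s)\le C_Ka^{\beta_1/d_2}\phi(r)$. So it suffices to prove $\|g\|_2^2\le C\phi(s)\sE(g)$ for $g\in\sF\cap C_c(D)$.

Assume $\PI(\phi)$, and take $K$ so that $V(z,s)\ge2\mu(D)$. By Cauchy--Schwarz, the squared mean of $g$ on $B(z,s)$ is at most half the mean of $g^2$. Hence $\int_{B(z,s)}g^2d\mu\le C\phi(s)\sE_{B(z,\kappa s)}(g)$. Sum over a maximal $s$-separated subset of $D$; the balls $B(z,\kappa s)$ have bounded overlap by $\VD$.

Assume $\UHKD(\phi)$, and let $t=\phi(s)$. For large $K$ we have $p(t,x,y)\le\sqrt{p(t,x,x)p(t,y,y)}\le1/(2\mu(D))$ on $D\times D$. Hence $t\sE(g)\ge\langle g-P_tg,g\rangle\ge\frac12\|g\|_2^2$.
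\end{proof}

\begin{lemma}\label{L:nash}
Assume $\FK(\phi)$, and let $B$ be a ball of radius $r$. For $g\in\sF_B$, Borel $f\ge0$, $t>0$ and $x\in M_0$,
\begin{gather}
\|g\|_2^2\le C\phi(r)\big(\mu(g\ne0)/\mu(B)\big)^\nu\sE(g),\label{e:fk}\\
P_t^Bf(x)\le\frac{C}{\mu(B)}\Big(\frac{\phi(r)}t\Big)^{1/\nu}\|f\|_1,\qquad \bE^x\tau_B\le C\phi(r).\label{e:nash}
\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{e:fk} follows from (F1) and the outer regularity of $\mu$. Let $f\ge0$ be bounded with $\|f\|_1=1$, and put $g=P_t^Bf$ and $y(t)=\|g\|_2^2$. For $a>0$ we have $g^2\le(g-a)_+^2+2ag$ and $\mu(g>a)\le1/a$. So \eqref{e:fk} gives
$$
y\le C\phi(r)(a\mu(B))^{-\nu}\sE(g)+2a .
$$
Taking $a=y/4$ yields $y'=-2\sE(g)\le-c\mu(B)^\nu y^{1+\nu}/\phi(r)$. Hence $y\le C\mu(B)^{-1}(\phi(r)/t)^{1/\nu}$. Duality and the semigroup property give the first bound in \eqref{e:nash} a.e., and so q.e.\ by (F2).

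Enlarge $\sN$ so that this bound holds on $M_0$ for all rational times, all balls with rational radius and centre in a countable dense set, and a countable family of functions $f\ge0$ that determines inequalities between Radon measures. Domain monotonicity, $\VD$ and the semigroup property extend it to all $B$, $t$ and $f$.

Finally, $f=\one_B$ gives $\sup_x\bP^x(\tau_B>K\phi(r))\le1/2$ for a large constant $K$. The Markov property then bounds $\bE^x\tau_B$.
\end{proof}

\subsection{Heat kernel estimates $\Longrightarrow\J_{\phi_j}+\PI(\phi)+\E_\phi$}

\begin{proposition}\label{P:jump}
$\UHK(\phi_j,\phi_c)$ implies $\J_{\phi_j,\le}$ and
\begin{equation}\label{e:crude}
p(t,x,y)\le\frac{Ct}{V(x,R)\phi(R)},\qquad x\ne y .
\end{equation}
If $X$ is also conservative, it implies $\E_\phi$. Moreover, $\HK_-(\phi_j,\phi_c)$ implies $\J_{\phi_j}$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:scales} and $\VD$, for every $n$,
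$$
p(t,x,y)\le C\Lambda+C_nV(x,R)^{-1}(r/R)^n,\qquad R\ge r .
$$
Taking $n=\beta_2$ gives \eqref{e:crude} for $R\ge r$. For $R<r$ it follows from $p\le C/V(x,r)$.

For $n>\beta_2$ the last term is $o(t)$ as $t\to0$, uniformly on compact sets off the diagonal. If $f,g\in\sF\cap C_c(M)$ are non-negative with disjoint supports, then
$$
2\iint f(x)g(y)\,dJ=-\sE(f,g)=\lim_{t\to0}\frac1t\iint f(x)g(y)p(t,x,y)\,\mu(dx)\mu(dy).
$$
By regularity, such products determine inequalities between Radon measures off the diagonal. So $J\le C(\Lambda/t)\,\mu\otimes\mu$, and under $\HK_-(\phi_j,\phi_c)$ also $J\ge c(\Lambda/t)\,\mu\otimes\mu$. Modifying the density on a null set gives the pointwise bounds.

If $X$ is conservative, \eqref{e:crude} and \eqref{e:tail} give $\bP^z(X_v\notin B(z,\rho))\le Cv/\phi(\rho)$. On $\{\tau\le t\}$, where $\tau=\tau_{B(x,2\rho)}$, either $d(x,X_t)\ge\rho$ or $d(X_\tau,X_t)\ge\rho$. The strong Markov property gives $\bP^x(\tau\le t)\le2Ct/\phi(\rho)$, whence $\E_{\phi,\ge}$. Lemmas \ref{L:fk} and \ref{L:nash} give $\E_{\phi,\le}$.
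\end{proof}

For bounded open $D$ and $\lam>0$, consider $h=\lam G_\lam^D\one_D=1-\bE^\cdot e^{-\lam\tau_D}$. It belongs to $\sF_D$, takes values in $[0,1]$, and satisfies
\begin{equation}\label{e:res}
\sE^\lam(h,u^2h)=\lam\int u^2h\,d\mu,\qquad u\in\sF_b' .
\end{equation}

\begin{proposition}\label{P:pi}
Assume $\J_{\phi_j,\le}$. If $\NDL(\phi)$ holds, or if $\UHK(\phi_j,\phi_c)$ and $\NL(\phi)$ hold, then so do $\PI(\phi)$ and $\E_\phi$.
\end{proposition}

\begin{proof}
We claim that, for some $\eps>0$, if $D=B(x_0,R)$ and $r=\phi^{-1}(t)\le\eps R$, then
\begin{equation}\label{e:wndl}
P_t^D(x,dy)\ge \frac{c\,\mu(dy)}{V(x_0,r)}\quad\hbox{on }B(x_0,\eps r),\qquad x\in B(x_0,\eps r)\cap M_0 .
\end{equation}
Under $\NDL(\phi)$ this is clear. In the other case, let $\eps\le(1\wedge c_2)/2$, and let $f\ge0$ vanish off $B(x_0,\eps r)$ with $\|f\|_1=1$. The strong Markov property, $\NL(\phi)$ and \eqref{e:crude} give
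$$
P_t^Df(x)\ge P_tf(x)-\sup_{v\le t,\ z\in M_0\setminus D}P_vf(z)\ge\frac{c}{V(x_0,r)}-\frac{Ct}{V(x_0,R)\phi(R)}\ge\frac{c-C\eps^{\beta_1}}{V(x_0,r)} .
$$
This proves the claim for small $\eps$. Taking $x=x_0$ and $t=\phi(\eps R)$ in \eqref{e:wndl} gives $\bP^x(\tau_{B(x,R)}>t)\ge c$, and so $\E_{\phi,\ge}$.

Given $B=B(x_0,\rho)$, put $1/\lam=\phi(\rho/\eps)$, and choose $D=B(x_0,R)$ with $\phi(\eps R)=2/\lam$. Then $R\le C\rho$. The symmetric measure $\pi(dx,dy)=\mu(dx)\lam G_\lam^D(x,dy)$ dominates $c\,\mu\otimes\mu/\mu(B)$ on $B\times B$, by \eqref{e:wndl} for $t\in[1/\lam,2/\lam]$. Let $f\in\sF_b$ and $g=\lam G_\lam^Df$, and let $h$ be as in \eqref{e:res}. Then
$$
c\int_B(f-\bar f_B)^2d\mu\le\frac12\iint(\Delta f)^2d\pi=\int f^2h\,d\mu-\langle f,g\rangle .
$$
By \eqref{e:id} and \eqref{e:res}, $\sE^\lam(fh,fh)\le\lam\int f^2h\,d\mu+\sE_D(f)$. Since $\sE^\lam(g,w)=\lam\langle f,w\rangle$ for $w\in\sF_D$, it follows that
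$$
0\le\sE^\lam(g-fh,g-fh)\le\lam\langle f,g\rangle-\lam\int f^2h\,d\mu+\sE_D(f).
$$
The last two displays give $\PI(\phi)$. Lemmas \ref{L:fk} and \ref{L:nash} then give $\E_{\phi,\le}$.
\end{proof}

\subsection{$\E_\phi\Longrightarrow\Gcap(\phi)+\CSJ(\phi)$}

Assume $\E_\phi$, and let $\tau=\tau_{B(x,r)}$. The Markov property gives $c\phi(r)\le\bE^x\tau\le t+C\phi(r)\bP^x(\tau>t)$. Taking $t=c\phi(r)/2$, we find $\theta_0\in(0,1)$ with
\begin{equation}\label{e:laplace}
\bE^x\exp\big(-\tau_{B(x,r)}/\phi(r)\big)\le1-\theta_0,\qquad x\in M_0,\ r>0 .
\end{equation}

Let $\CSJ_b(\phi)$ denote the condition $\CSJ(\phi)$ with $f\in\sF_b'$ in place of $f\in\sF$. It follows from $\CSJ(\phi)$, because \eqref{e:csj} involves $f$ only on $B'$, and there $f$ agrees with an element of $\sF$.

\begin{proposition}\label{P:cut}
{\rm(i)} $\E_\phi$ implies $\Gcap(\phi)$, for all $R,r>0$ and with a function $\eta\in\sF_{B_{R+r}}$ that does not depend on $u$.

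{\rm(ii)} Under $\J_{\phi_j,\le}$, $\Gcap(\phi)$ implies $\CSJ_b(\phi)$, and $\E_\phi$ implies $\CSJ(\phi)$.
\end{proposition}

\begin{proof}
(i) Take $h$ as in \eqref{e:res}, with $D=B_{R+r}$ and $\lam=1/\phi(r)$. By \eqref{e:laplace}, $h\ge\theta_0$ on $B_R$, after a change on $\sN$. By \eqref{e:res}, $\sE(h,u^2h)\le\lam\int_Du^2d\mu$. So $\eta=h/\theta_0$ works.

(ii) Fix $f\in\sF_b'$ and $b=r/10$. Let $\{z_i\}$ be a maximal $b$-separated subset of the shell $S=\{R+4b\le d(x_0,\cdot)\le R+6b\}$. The balls $D_i=B(z_i,3b)$ lie in $U$ and have bounded overlap. Let $h_i$ be given by $\Gcap(\phi)$ for $f$ and $B(z_i,b)\subset B(z_i,3b/2)$. Since $f(x)\Delta h_i=\Delta(fh_i)-h_i(y)\Delta f$, identity \eqref{e:id} gives
$$
\iint_{D_i\times D_i}f(x)^2(\Delta h_i)^2dJ\le2\sE(fh_i)+2\kappa^2\sE_{D_i}(f)\le4\kappa^2\sE_{D_i}(f)+\frac C{\phi(r)}\int_{D_i}f^2d\mu .
$$

By regularity there is a cut-off function $\chi$ for $B_{R+4b}\subset B_{R+6b}$. Then $\eta=\chi\vee\max_i(h_i\wedge1)$ is a cut-off function for $B_R\subset B_{R+r}$. It equals $1$ where $d(x_0,\cdot)\le R+6b$, and it equals $\max_i(h_i\wedge1)$ where $d(x_0,\cdot)\ge R+4b$. Hence, for $d(x,y)<b$,
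$$
(\Delta\eta)^2\le\sum_i\one_{D_i\times D_i}(\Delta h_i)^2 .
$$
Sum the previous estimate over $i$, and use \eqref{e:tail} for the pairs with $d(x,y)\ge b$. This gives \eqref{e:csj} with $C_0=1$.

Under $\E_\phi$, part (i) makes $\eta$ independent of $f$. Truncation and monotone convergence then extend \eqref{e:csj} to all $f\in\sF$.
\end{proof}

\section{Implications of $\FK(\phi)$, $\CSJ(\phi)$ and $\J_{\phi_j,\le}$}\label{S:3}

\subsection{$\FK(\phi)+\J_{\phi_j,\le}+\CSJ_b(\phi)\Longrightarrow\E_\phi$}

\begin{proposition}\label{P:exit}
$\FK(\phi)$, $\J_{\phi_j,\le}$ and $\CSJ_b(\phi)$ imply $\E_\phi$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:nash}, only the lower bound is needed. All radii below are rational, and $x_0$ is one of the almost all centres at which $\CSJ_b(\phi)$ applies for all rational radii. Let $B=B_{4\rho}$ and $u=\bE^\cdot\tau_B$. This function is bounded, and $u=G_1^B(1+u)$. So $u\in\sF_B$ is quasi-continuous on $B$, and $\sE(u,g)=\int g\,d\mu$ for $g\in\sF_B$.

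\smallskip
\emph{Step 1: an energy estimate.} For $k>0$, put $v=(k-u)_+\in\sF_b'$, $e(R)=\sE_{B_R}(v)$ and $a(R)=\mu(B_R\cap\{u<k\})$. Let $\rho\le R<R+2r\le3\rho$, and let $\eta$ satisfy \eqref{e:csj} for $f=v$.

We have $v=k-u+w$ with $w=(u-k)_+$. The functions $w$ and $v\eta^2$ are non-negative and their product is zero, so $\sE(w,v\eta^2)\le0$. Thus $\sE(v,v\eta^2)\le-\int v\eta^2d\mu$, and \eqref{e:id} gives
$$
\sE(v\eta)+\int v\eta^2d\mu\le\iint v(x)v(y)(\Delta\eta)^2dJ .
$$
On $B'\times B'$, use $2v(x)v(y)\le v(x)^2+v(y)^2$ and \eqref{e:csj}. Any other pair that contributes has one point in $B_{R+r}\cap\{u<k\}$ and the other at distance at least $C_0r$, so \eqref{e:tail} applies. Since $U\times U^*\subset(B_{R+2r}\times B_{R+2r})\setminus(B_R\times B_R)$, we obtain
\begin{equation}\label{e:hole}
\sE(v\eta)+\int v\eta^2d\mu\le C_1\big(e(R+2r)-e(R)\big)+\frac{Ck^2a(R+2r)}{\phi(r)} .
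\end{equation}

The left side is at least $e(R)$. So $e(R)\le\theta e(R+2r)+Ck^2a(R+2r)/\phi(r)$, where $\theta=C_1/(1+C_1)<1$. Let $\rho\le R<R'\le3\rho$, and fix a rational $q\in(0,1)$ with $\theta<q^{\beta_2}$. Iterate with increments $2r_i=(1-q)q^i(R'-R)$, $i\ge0$. As $e(R')<\infty$, this gives $e(R)\le Ck^2a(R')/\phi(R'-R)$.

Apply this bound at the radius $(R+R')/2$, and insert it in \eqref{e:hole} with $r=(R'-R)/4$. We get a cut-off function $\eta$ for $B_R\subset B_{R'}$ with
\begin{equation}\label{e:cacc}
\sE(v\eta)+\int v\eta^2d\mu\le\frac{Ck^2a(R')}{\phi(R'-R)} .
\end{equation}

\emph{Step 2: iteration.} Put $\omega(k,R)=\mu(B_R\cap\{u<k\})/\mu(B)$. For $0<l<k$ we have $v\eta=v\eta^2\ge k-l$ on $B_R\cap\{u<l\}$. Using the second term of \eqref{e:cacc}, and then the first term together with \eqref{e:fk}, we find
$$
\omega(l,R)\le\frac{Ck^2\,\omega(k,R')}{(k-l)\phi(R'-R)},\qquad
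\omega(l,R)\le\frac{Ck^2\phi(\rho)\,\omega(k,R')^{1+\nu}}{(k-l)^2\phi(R'-R)} .
$$
Let $\omega_n=\omega\big((1+2^{-n})\delta\phi(\rho),(1+2^{-n})\rho\big)$. The first inequality, with $k=2l=4\delta\phi(\rho)$, $R=2\rho$ and $R'=3\rho$, gives $\omega_0\le C\delta$. The second gives $\omega_{n+1}\le Cb^n\omega_n^{1+\nu}$, where $b=2^{2+\beta_2}$. The constants do not depend on $\delta$.

Fix $\delta$ so small that $C\omega_0^\nu\le b^{-1/\nu}$. By induction, $\omega_n\le b^{-n/\nu}\omega_0\to0$. Hence $u\ge\delta\phi(\rho)$ a.e., and so q.e., on $B_\rho$.

Enlarge $\sN$ so that this holds on $B_\rho\cap M_0$ for all rational $\rho$ and a countable dense set of centres. Given $x\in M_0$ and $r>0$, choose $\rho\in[r/6,r/5]$ and such a centre with $d(x,x_0)<\rho$. Then $B\subset B(x,r)$, and so $\bE^x\tau_{B(x,r)}\ge c\phi(r)$.
\end{proof}

\subsection{$\FK(\phi)+\J_{\phi_j,\le}+\E_\phi\Longrightarrow\UHK(\phi_j,\phi_c)$}

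Both upper bounds come from the next lemma. The size of a jump at time $v$ is $d(X_{v-},X_v)$.

\begin{lemma}\label{L:path}
Assume $\J_{\phi_j,\le}$ and $\E_\phi$. Then $X$ is conservative, and there are $\gamma,C>0$ with the following property. Let $x\in M_0$, $R,s,t>0$ and $k\in\mathbb N$. Let $\tau=\tau_{B(x,R)}$, and let $T$ be the time of the first jump larger than $R/(2k)$. Then
\begin{align}
\bP^x(\tau\le t,\ \tau<T)&\le\Big(\frac{Ct}{\phi_j(s)}\Big)^k+C\exp\Big(\frac t{\phi(s)}-\frac{4\gamma R}s\Big),\label{e:count}\\
\bE^x[f(X_t);\,T\le t\wedge\tau]&\le\frac{C_k\,t\,\|f\|_1}{V(x,R)\phi_j(R)}\qquad\hbox{for Borel }f\ge0.\label{e:long}
\end{align}
Moreover,
\begin{equation}\label{e:surv}
\lim_{\delta\to0}\ \sup_{x\in M_0,\,R>0}\bP^x\big(\tau_{B(x,R)}\le\delta\phi(R)\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_0=0$, and let $\sigma_{i+1}$ be the first exit time from $B(X_{\sigma_i},s)$ after $\sigma_i$. By $\E_\phi$ and (F3), these times are finite and precede the lifetime. By \eqref{e:laplace} and the strong Markov property,
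$$
\bP^x(\sigma_n\le t)\le e^{t/\phi(s)}(1-\theta_0)^n .
$$
So $\sigma_n\to\infty$, and $X$ is conservative. Take $n=\lfloor R/(4s)\rfloor$ and $\gamma=\theta_0/16$. The bound just proved is then at most the last term of \eqref{e:count}.

Suppose that $\tau\le t<\sigma_n$. The distance from $X_{\sigma_i}$ to $X_{\sigma_{i+1}}$ is at most $s$ plus the size of the jump at $\sigma_{i+1}$. Therefore
$$
R\le d(x,X_\tau)\le2ns+\Sigma\le R/2+\Sigma,
$$
where $\Sigma$ is the total size of the jumps larger than $s$ up to time $\tau$. So there is at least one such jump, and at least $k$ of them if $\tau<T$.

By (F4) and \eqref{e:tail}, a jump larger than $s$ occurs by time $t$ with probability at most $Ct/\phi_j(s)$, from any starting point. By the strong Markov property, $k$ such jumps occur with probability at most $(Ct/\phi_j(s))^k$. This proves \eqref{e:count}.

The same argument bounds $\bP^x(\tau\le t)$ by the right side of \eqref{e:count} with $k=1$. For \eqref{e:surv}, take $s=R/K$ and $t=\delta\phi(R)$, let $\delta\to0$, and then let $K\to\infty$.

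Finally, let $\rho=R/(2k)$. By the strong Markov property at $T$ and (F4), the left side of \eqref{e:long} is at most
$$
2\,\bE^x\int_0^{t\wedge\tau}\!\!\int_{d(X_v,w)>\rho}P_{t-v}f(w)J(X_v,w)\,\mu(dw)\,dv .
$$
Here $J(X_v,w)\le C_k/(V(x,R)\phi_j(R))$ because $X_v\in B(x,R)$, and $\|P_{t-v}f\|_1\le\|f\|_1$.
\end{proof}

\begin{proposition}\label{P:uhkd}
Assume $\FK(\phi)$, $\J_{\phi_j,\le}$ and $\E_\phi$. Then $p^D$ exists for every open $D$, increases with $D$, and satisfies
\begin{equation}\label{e:due}
p^D(t,x,y)\le p(t,x,y)\le C/V(x,\phi^{-1}(t)),\qquad t>0,\ x,y\in M_0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $f\ge0$ be bounded with $\|f\|_1\le1$. For $A>0$, put
$$
V_A(t,x)=V(x,\phi^{-1}(t))\wedge A,\qquad W=\sup_{t>0,\ x\in M_0}V_A(t,x)P_tf(x)\le A\|f\|_\infty<\infty .
$$
Fix $t$, $x$ and $\delta\le1/2$. Let $R=\phi^{-1}(t)$ and $B=B(x,R)$, and take $\tau,T$ as in Lemma \ref{L:path} with $k=1$. We split $P_tf(x)=\bE^xf(X_t)$ over three events.
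\begin{itemize}
\item The event $\{\tau>\delta t\}$ contributes $P^B_{\delta t}P_{(1-\delta)t}f(x)\le C\delta^{-1/\nu}/V(x,R)$, by \eqref{e:nash}.
\item The event $\{T\le\tau\le\delta t\}$ contributes at most $C/V(x,R)$, by \eqref{e:long}.
\item On $\{\tau\le\delta t,\ \tau<T\}$ we have $X_\tau\in B(x,2R)$ and $t-\tau\ge t/2$. So $V_A(t,x)\le C_*V_A(t-\tau,X_\tau)$, with $C_*$ independent of $A$ and $\delta$. By the strong Markov property, this event contributes at most $C_*\bP^x(\tau\le\delta t)W/V_A(t,x)$.
\end{itemize}
By \eqref{e:surv} we can fix $\delta$ so that $C_*\bP^x(\tau\le\delta t)\le1/2$ for all $t$ and $x$. Then $W\le C+W/2$. Letting $A\to\infty$ gives $P_tf(x)\le C/V(x,\phi^{-1}(t))$.

Thus $P_t^D(x,\cdot)$ has a jointly measurable density $q^D_t(x,\cdot)$, bounded by $C/V(x,\phi^{-1}(t))$. Define
$$
p^D(t,x,y)=\int q^D_s(x,z)q^D_{t-s}(y,z)\,\mu(dz),\qquad 0<s<t .
$$
The operators $P_v^D$ are symmetric, and $q^D_{s+v}(x,\cdot)=P^D_vq^D_s(x,\cdot)$ a.e. So the integral does not depend on $s$, and $p^D(t,x,\cdot)=q_t^D(x,\cdot)$ a.e. Hence $p^D$ is a heat kernel. Taking $s=t/2$ gives monotonicity in $D$ and \eqref{e:due}.
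\end{proof}

\begin{proposition}\label{P:uhk}
$\FK(\phi)$, $\J_{\phi_j,\le}$ and $\E_\phi$ imply $\UHK(\phi_j,\phi_c)$.
\end{proposition}

\begin{proof}
By \eqref{e:due} and Lemma \ref{L:scales}, we may assume that $R\ge r\vee\ell$. Every point lies outside $B(x,R/2)$ or outside $B(y,R/2)$. Hence $p(t,x,y)\le P_{t/2}f(x)+P_{t/2}g(y)$, where
$$
f=p(t/2,\cdot,y)\one_{B(x,R/2)^c},\qquad g=p(t/2,\cdot,x)\one_{B(y,R/2)^c}.
$$
Both functions have integral at most $1$. By \eqref{e:due} and $\VD$, both are bounded by $C(R/r)^{d_2}/V(x,r)$. To reach the set where $f$ or $g$ is non-zero, the process must leave the corresponding ball. So \eqref{e:long} and \eqref{e:count}, with radius $R/2$ and time $t/2$, give for every $s>0$
\begin{equation}\label{e:master}
p(t,x,y)\le C_k\Lambda+C_k\frac{(R/r)^{d_2}}{V(x,r)}\Big[\Big(\frac t{\phi_j(s)}\Big)^k+\exp\Big(\frac t{\phi(s)}-\frac{2\gamma R}s\Big)\Big].
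\end{equation}

Fix $k\ge2N/\beta_1$. We shall choose $s\ge\sqrt{R\ell}=\ell\sqrt Q\ge\ell$. Then $(t/\phi_j(s))^k\le CQ^{-N}$. By Lemma \ref{L:scales}(iv), any term in the bracket that is at most $CQ^{-N}$ contributes at most $C\Lambda$.

If $t\notin I$, take $s=\sqrt{R\ell}$. Then $s\ge\ell=r$, so $t/\phi(s)\le1$. The exponential is at most $e^{1-2\gamma\sqrt Q}\le CQ^{-N}$. Thus $p\le C\Lambda$.

If $t\in I$, let $K=c_1/\gamma$ and take
$$
s=\sqrt{R\ell}\ \vee\ \bar\phi_c^{-1}(Kt/R),\qquad\hbox{so that}\quad R/s=\sqrt Q\wedge m(R,Kt).
$$
If $s\ge r$, then $t/\phi(s)\le1$. If $s<r$, then Lemma \ref{L:scales}(i) and \eqref{e:bar} give $\phi(s)=\phi_c(s)\ge s\bar\phi_c(s)/c_1\ge st/(\gamma R)$. In both cases the exponential in \eqref{e:master} is at most
$$
e^{1-\gamma R/s}\le CQ^{-N}+Ce^{-\gamma m(R,Kt)} .
$$
By Lemma \ref{L:scales}(ii), for a large constant $a$,
$$
(R/r)^{d_2}e^{-\gamma m(R,Kt)}\le Ce^{-\gamma m(R,Kt)/2}\le Ce^{-m(R,at)} .
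$$
Lemma \ref{L:scales}(iii) now gives $p\le CH_a$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:upper}]
Proposition \ref{P:jump} gives $(1)\Rightarrow(2)$, and Lemma \ref{L:fk} gives $(2)\Rightarrow(3)$. Lemma \ref{L:path} and Proposition \ref{P:uhk} give $(3)\Rightarrow(1)$. By Proposition \ref{P:cut}, (3) implies (4) and (5). Each of (4) and (5) implies $\CSJ_b(\phi)$, and hence (3) by Proposition \ref{P:exit}.
\end{proof}

\section{Characterizations of $\HK_-(\phi_j,\phi_c)$ and $\HK(\phi_j,\phi_c)$}\label{S:4}

In the three propositions of this section we assume $\PI(\phi)$, $\J_{\phi_j}$ and $\E_\phi$. By Lemma \ref{L:fk}, Lemma \ref{L:path} and Propositions \ref{P:uhkd} and \ref{P:uhk} all apply.

\subsection{$\PI(\phi)+\J_{\phi_j}+\E_\phi\Longrightarrow\HK_-(\phi_j,\phi_c)$}

\begin{proposition}\label{P:ndl}
$\NDL(\phi)$ holds, and
\begin{equation}\label{e:nl}
p(t,x,y)\ge c/V(x,r)\qquad\hbox{if } d(x,y)<r=\phi^{-1}(t).
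\end{equation}
\end{proposition}

\begin{proof}
By \eqref{e:surv}, there is a constant $K$ with $\bP^z(\tau_{B(z,Kr)}\le t)\le1/2$ for all $z\in M_0$ and $t>0$. Let $B=B(x_0,(K+1)r)$. Let $\kappa B$ and $D=2\kappa B$ be its concentric dilates, with $\kappa$ from $\PI(\phi)$. By domain monotonicity, it suffices to prove that $p^D(t,x,y)\ge c/\mu(B)$ for $x,y\in B(x_0,r)\cap M_0$.

For $s\in[t/4,3t/4]$, put $u_s=\mu(B)p^D(s,x,\cdot)$. By \eqref{e:due} and the choice of $K$, there is a constant $A$ with
\begin{equation}\label{e:mass}
0\le u_s\le A,\qquad\int_Bu_s\,d\mu\ge\tfrac12\mu(B).
\end{equation}
The same holds with $y$ in place of $x$. In particular, $\mu(B\cap\{u_s\ge1/4\})\ge\mu(B)/(4A)$.

Apply Proposition \ref{P:cut}(i) with $u=1$ and truncate at $1$. This gives a cut-off function $\eta\in\sF_D$ for $\kappa B\subset D$ with $\sE(\eta)\le C\mu(B)/t$. For $\eps\in(0,1/8)$, set
$$
w_s=\log(1+u_s/\eps)\in\sF_b,\qquad 0\le w_s\le L:=\log(1+A/\eps).
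$$
The constants $C$ below do not depend on $\eps$.

The map $s\mapsto u_s$ is differentiable in $L^2$ and solves the heat equation of $(\sE,\sF_D)$. Apply \eqref{e:id} with $f=u_s+\eps$ and $g=\eta/f$. On $\kappa B\times\kappa B$,
$$
f(z)f(z')(\Delta g)^2=\frac{(\Delta f)^2}{f(z)f(z')}\ge(\Delta\log f)^2=(\Delta w_s)^2 .
$$
Therefore
$$
\frac d{ds}\int\eta^2w_s\,d\mu=-\sE\Big(u_s,\frac{\eta^2}{u_s+\eps}\Big)\ge\sE_{\kappa B}(w_s)-\sE(\eta).
$$
The integral on the left stays between $0$ and $L\mu(D)$. So at some $s\in(t/4,t/2)$ its derivative is at most $4L\mu(D)/t$. For this $s$ we have $\sE_{\kappa B}(w_s)\le C(L+1)\mu(B)/t$, and $\PI(\phi)$ gives
$$
\iint_{B\times B}(\Delta w_s)^2\,d\mu\,d\mu\le C(L+1)\mu(B)^2 .
$$

Let $Z=B\cap\{u_s<\eps\}$. We have $w_s\le\log2$ on $Z$, while $w_s\ge\log(1/(4\eps))$ on a subset of $B$ of measure at least $\mu(B)/(4A)$. Hence
$$
\frac{\mu(Z)}{\mu(B)}\le C\,\frac{1+\log(1+A/\eps)}{\log^2(1/(8\eps))} .
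$$
Fix $\eps$ so that the right side is at most $1/(4A)$. The Chapman--Kolmogorov equation, and \eqref{e:mass} for $y$ at time $t-s$, give
$$
p^D(t,x,y)\ge\frac\eps{\mu(B)}\int_{B\setminus Z}p^D(t-s,y,z)\,\mu(dz)\ge\frac\eps{\mu(B)}\Big(\frac12-\frac14\Big).\eqno\qedhere
$$
\end{proof}

\begin{proposition}\label{P:lower}
$p(t,x,y)\ge c\Lambda$ for $R\ge r/2$. Consequently, $\HK_-(\phi_j,\phi_c)$ holds.
\end{proposition}

\begin{proof}
Let $b=\phi^{-1}(t/2)/8\le R/4$. By \eqref{e:surv}, there is $t'=\delta\phi(b)\in[ct,t/2]$ with $\bP^z(\tau_{B(z,b)}\le t')\le1/2$ for all $z\in M_0$. For $\tau=\tau_{B(x,b)}$, (F4) and $\J_{\phi_j}$ give
$$
\bP^x\big(\tau\le t',\ X_\tau\in B(y,b)\big)=2\,\bE^x\int_0^{\tau\wedge t'}\!\!\int_{B(y,b)}J(X_v,w)\,\mu(dw)\,dv\ge c\Lambda V(y,b).
$$
With conditional probability at least $1/2$, the process then stays in $B(X_\tau,b)$ for a further time $t'$. So $\bP^x(X_{t'}\in B(y,2b))\ge c\Lambda V(y,r)$. By \eqref{e:nl}, $p(t-t',z,y)\ge c/V(y,r)$ for $z\in B(y,2b)\cap M_0$. The Chapman--Kolmogorov equation gives $p\ge c\Lambda$. With \eqref{e:nl} and Proposition \ref{P:uhk}, this is $\HK_-(\phi_j,\phi_c)$ with $c_2=1/2$.
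\end{proof}

\subsection{From $\HK_-(\phi_j,\phi_c)$ to $\HK(\phi_j,\phi_c)$}

\begin{proposition}\label{P:chain}
If the chain condition holds as well, then so does $\HK(\phi_j,\phi_c)$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:scales}(ii)--(iii), \eqref{e:nl} and Proposition \ref{P:lower}, it suffices to find constants $K$ and $C\ge1$ such that
\begin{equation}\label{e:chain}
p(t,x,y)\ge cV(x,r)^{-1}e^{-Cm(R,t/K)},\qquad t\in I,\ R\ge r/2 .
\end{equation}
Let $s=\bar\phi_c^{-1}(t/(KR))$, so that $m(R,t/K)=R/s$. For large $K$ we have $s\le r/2\le R$.

If $s\le\ell$, then $V(x,r)^{-1}e^{-R/s}\le CQ^Ne^{-Q}\Lambda\le C\Lambda$ by Lemma \ref{L:scales}(iv). So \eqref{e:chain} follows from Proposition \ref{P:lower}.

If $s>\ell$, put $n=\lceil R/s\rceil\le2R/s$ and $\rho=\phi^{-1}(t/n)\le r$. By Lemma \ref{L:scales}(i) and \eqref{e:bar},
$$
\phi(s)=\phi_c(s)\le\frac{c_1st}{KR}\le\frac{2c_1t}{Kn} .
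$$
Hence $\rho\ge6As$ for large $K$, where $A$ is the constant of the chain condition. Join $x$ to $y$ by points $z_0,\dots,z_n$ with steps at most $AR/n\le\rho/6$. In the $n$-fold Chapman--Kolmogorov equation, restrict the $i$th variable to $B(z_i,\rho/6)$. Then \eqref{e:nl} applies to every factor, and $\VD$ gives $p(t,x,y)\ge c^n/V(x,\rho)$. This implies \eqref{e:chain}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main}]
Since $\PI(\phi)$ implies $\FK(\phi)$, Theorem \ref{T:upper} shows that (4), (5) and (6) are equivalent. Condition (4) implies (3) by Propositions \ref{P:uhkd} and \ref{P:ndl}, and it implies (1) by Proposition \ref{P:lower}. Proposition \ref{P:jump} gives $(1)\Rightarrow(2)$. By Proposition \ref{P:pi}, each of (2) and (3) implies (4). Under the chain condition, $(4)\Rightarrow(7)$ is Proposition \ref{P:chain}, and $(7)\Rightarrow(1)$ follows from Lemma \ref{L:scales}(iii).
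\end{proof}

\end{document}
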